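\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Regularity of Plateau foliations]
{Lipschitz regularity for Plateau foliations of hyperbolic three-manifolds and of the three-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transverse regularity of solutions of Gromov's foliated Plateau problem in dimension three. We prove that the foliations of the unit tangent bundle by minimal surfaces or $k$-surfaces spanning round circles are Lipschitz, and so absolutely continuous. The same holds for every three-torus which is foliated by least area tori in all rational directions.
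\end{abstract}

\maketitle

\section{Introduction and the result}

Let $(M,g)$ be a closed smooth Riemannian three-manifold with universal cover $X$, deck group $\Gamma$ and unit tangent bundle $SM$. A surface with unit normal $n$ has a \emph{Gauss lift} $\{(x,n(x))\}\subset SM$ and a shape operator $A=\nabla n$, which we extend by $An=0$. It is a \emph{$k$-surface} if $A$ is positive definite on the tangent planes, with constant determinant $k$. A \emph{Plateau foliation} is a foliation of $SM$ by Gauss lifts of complete surfaces, either all minimal or all $k$-surfaces.

Gromov \cite{G} proposed such foliations as higher dimensional analogues of the geodesic flow. He showed that the foliation of a closed hyperbolic manifold by totally geodesic planes survives small changes of the metric, as a foliation by minimal surfaces. Lowe \cite{Lo} continued it along paths of negatively curved metrics. Using Labourie's theory \cite{La}, Alvarez, Lowe and Smith \cite{ALS} constructed a foliation by $k$-surfaces for every metric of curvature at most $-1$ and every $0<k<1$. For tori, Bangert \cite{Ba} asked whether a metric with foliations by minimal tori in all rational directions must be flat, as E.~Hopf's theorem \cite{H} suggests. Non-flat examples were found this year by Marques, Neves and Sun \cite{MNS} and by Nguyen \cite{N}.

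There is a basic difference between these foliations and the geodesic flow. A geodesic is determined by its tangent vector through a smooth differential equation. A minimal surface is not determined by a tangent plane, and a leaf is singled out only by its behaviour at infinity. So the dependence of a leaf on its tangent plane is a global question. As far as we know, nothing beyond continuity has been proved. In particular it was not known whether the holonomy preserves sets of Liouville measure zero, which is the starting point of integral geometry for geodesics. We answer this question. The reason for the answer is topological: two leaves cross along at most one line, and in two dimensions this forces a Harnack inequality for the angle between them.

Let us give the precise settings.

\smallskip
\noindent\textbf{(H)} \emph{Hyperbolic manifolds.} Here $M=\mathbb H^3/\Gamma$, and the metric $g$ need not be hyperbolic. We identify $X$ with $\mathbb H^3$ and write $\bar X=X\cup\partial X$. We are given a $\Gamma$-equivariant family of smooth properly embedded planes $\Sigma_D\subset X$, indexed by the open round discs $D\subset\partial X$, with three properties.
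\begin{itemize}
\item[(P1)] The set $\bar\Sigma_D=\Sigma_D\cup\partial D$ is a closed disc in $\bar X$. It depends continuously on $D$, both in the Hausdorff topology and in the smooth topology on compact subsets of $X$. It shrinks to a point when $\partial D$ does. We denote by $K_D$ the closure of the component of $\bar X\setminus\bar\Sigma_D$ containing $D$, and let the normal point out of $K_D$.
\item[(P2)] Either all $\Sigma_D$ are minimal, or $g$ has negative curvature, all $\Sigma_D$ are $k$-surfaces and the sets $K_D\cap X$ are convex.
\item[(P3)] The Gauss lifts of the $\Sigma_D$ are pairwise disjoint and fill $SX$.
\end{itemize}
This is the structure constructed in \cite{G,Lo,ALS}. Nothing else about it will be used.

\smallskip
\noindent\textbf{(T)} \emph{The torus.} Here $M=\R^3/\Z^3$. For every primitive $\nu\in\Z^3$ there is a continuous fibration $M\to\R/\Z$ in the cohomology class of $\nu\cdot dx$, whose fibres are smooth tori of least area in their homology class. A smooth foliation by minimal tori is calibrated, so Bangert's hypothesis implies (T). So does differentiability of the stable norm on $H_2(M,\R)\setminus\{0\}$; see \cite{CGN,N}.

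\smallskip
A Plateau foliation is encoded by the field $A(x,n)$ of shape operators of its leaves. In the splitting of $T(SM)$ into horizontal and vertical parts, its tangent plane at $(x,n)$ is
\begin{equation}\label{plane}
\{(v,A(x,n)v):\ v\perp n\}.
\end{equation}
We call the foliation \emph{Lipschitz} if $A$ is a Lipschitz function on $SM$.

\begin{theorem}\label{main}
In the case {\rm(H)} the Plateau foliation is Lipschitz. In the case {\rm(T)} the Gauss lifts of the least area tori are dense in $SM$, and they are leaves of a Lipschitz Plateau foliation.
\end{theorem}

\begin{corollary}\label{cor}
In both cases the holonomy maps are locally bi-Lipschitz, so they preserve sets of measure zero. If the leaves are minimal, the Liouville measure itself can be invariant only when $g$ has constant curvature.
\end{corollary}

Here a measure is called invariant if in foliation charts it is the product of the area of the leaves and a transverse measure. We add some comments.

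1. The closest earlier results are of two kinds. Moser \cite{Mo} and Solomon \cite{So} proved that a \emph{single} minimal foliation of codimension one is Lipschitz. Their argument compares disjoint leaves, so that the ordinary Harnack inequality applies. For least area surfaces which do cross, Freedman, Hass and Scott \cite{FHS} proved that the intersection is as simple as topology allows, but this is a qualitative statement. Theorem \ref{estimate} below is a uniform estimate for crossing leaves. Its proof combines Rad\'o's classical argument \cite{R} with rescaling in the manner of Zalcman \cite{Z}.

2. No closeness to constant curvature is assumed. On the other hand, the foliation need not be $C^2$; see Remark \ref{sharp}. We do not know whether it is always $C^1$.

3. The theorem concerns the foliation, and not its conjugacy to the totally geodesic model. It does not decide the Hopf type rigidity questions which remain open on tori, such as Bialy's Question~4 in \cite{OP} or the volume question of \cite{MNS,N}.

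Section 2 collects local facts about graphs. In Section 3 we introduce the topological condition, and in Section 4 we derive the estimate from it. The condition is verified for hyperbolic manifolds in Section 5 and for the torus in Section 6. The corollary is proved in Section 7.

\section{Graphs and the linear equation}

Let $\cS$ be the following class of cooriented planes in $X$. In the case (H) it consists of all $\Sigma_D$. In the case (T) it consists of the lifts of the given tori, with both coorientations. The letter $C$ denotes constants depending only on $g$ and $\cS$.

The shape operators of the surfaces of $\cS$ are uniformly bounded, together with all their derivatives. In the case (T) this follows from Schoen's estimate for stable minimal surfaces \cite{Sc} and elliptic regularity. In the case (H) it follows from (P1) and equivariance, because the discs $D$ for which $\Sigma_D$ meets a given compact set form a compact family.

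Given $(x,n)\in SX$, use normal coordinates $(y,t)\in\R^2\times\R$ centred at $x$, with $\partial_t=n$ at $x$. There is a uniform $r>0$ such that every surface of $\cS$ whose Gauss lift passes close enough to $(x,n)$ contains a corresponding graph $t=h(y)$, $|y|\le 2r$, with upward normal and $\|h\|_{C^4}\le C$. The difference $w=h-\tilde h$ of two such graphs satisfies a linear equation
\begin{equation}\label{linear}
a^{ij}w_{ij}+b^iw_i+cw=0,
\end{equation}
which is uniformly elliptic and has coefficients bounded in $C^1$. For $k$-surfaces the ellipticity holds because both second fundamental forms are uniformly positive definite.

We shall use three standard facts.
\begin{itemize}
\item[(a)] If $w$ does not change sign, then by the Harnack and Schauder inequalities
$$|Dw(y)|+|D^2w(y)|\le C|w(y')|\qquad\text{for all } |y|,|y'|\le r.$$
\item[(b)] If $w(0)=0$, $Dw(0)=0$ and $w\not\equiv0$, then $w=P+o(|y|^m)$. Here $P\ne0$ is a homogeneous polynomial of degree $m\ge2$, harmonic after a linear change of variables \cite{HW}.
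\item[(c)] At a common point of the two graphs, $|n-\tilde n|$ is comparable to $|Dw|$, and $|A-\tilde A|+|n-\tilde n|$ is comparable to $|D^2w|+|Dw|$.
\end{itemize}

A \emph{height function} is a continuous function $u:X\to\R$ whose level sets are surfaces of $\cS$, such that $u>c$ on the positive side of $\{u=c\}$ and $u<c$ on its negative side. We write $n_u(x)$ and $A_u(x)$ for the normal and the shape operator of the level set through $x$. The function $u$ increases strictly along every curve $\gamma$ with $\langle\dot\gamma,n_u\rangle>0$. The next lemma is the observation of Moser and Solomon.

\begin{lemma}\label{single}
The fields $n_u$ and $A_u$ are Lipschitz, with a constant independent of $u$. If the level sets are minimal, then $\dv n_u=0$.
\end{lemma}

\begin{proof}
Level sets are embedded, disjoint and of bounded curvature. Hence their tangent planes at nearby points make a small angle, since otherwise they would cross. So in coordinates centred at $(x,n_u(x))$, the pieces of level sets passing near $x$ are graphs. On the $t$-axis near $x$ the function $u$ has no local extremum, so it is increasing there, and all these graphs have upward normal.

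If two of the graphs pass through points at distance $d$, their difference has constant sign and is at most $Cd$ at some point. Now (a) and the $C^4$ bound give the first claim. At a point where the unit field $n_u$ is differentiable, its divergence is the mean curvature of the level set. This gives the second claim.
\end{proof}

\section{The condition of connected sides}

We say that $\Sigma\in\cS$ has \emph{connected sides} with respect to a height function $u$ if for every $c$ each of the sets
$$\Sigma\cap\{u>c\},\qquad \Sigma\cap\{u<c\}$$
is connected or empty. The main theorem will be deduced from the following estimate.

\begin{theorem}\label{estimate}
There is a constant $C$ such that, whenever $\Sigma\in\cS$ has connected sides with respect to a height function $u$,
$$|A_\Sigma(x)-A_u(x)|\le C\,|n_\Sigma(x)-n_u(x)|\qquad\text{for all }x\in\Sigma .$$
\end{theorem}

The condition is used only to exclude one picture. Let $c_-\le c_+$. A \emph{cross} consists of four arcs $\gamma_0,\gamma_1,\gamma_2,\gamma_3$ in $\Sigma$, which leave a point $o$ in this cyclic order and are otherwise disjoint, such that
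\begin{itemize}
\item $u\ge c_-$ on $\gamma_0$ and $\gamma_2$, and $u>c_+$ at their free ends;
\item $u\le c_+$ on $\gamma_1$ and $\gamma_3$, and $u<c_-$ at their free ends.
\end{itemize}

\begin{lemma}\label{cross}
A plane $\Sigma\in\cS$ with connected sides contains no cross. If $n_\Sigma=n_u$ at one point of such a plane, then it is a level set of $u$.
\end{lemma}

\begin{proof}
Suppose there is a cross. Join the free ends of $\gamma_0$ and $\gamma_2$ by a path in $\Sigma\cap\{u>c_+\}$. This path avoids $\gamma_1$ and $\gamma_3$. Join the free ends of $\gamma_1$ and $\gamma_3$ by a path in $\Sigma\cap\{u<c_-\}$. It avoids $\gamma_0$, $\gamma_2$ and the first path. We obtain two closed curves which meet only at $o$ and cross there. Their intersection number modulo $2$ is $1$, which is impossible in a plane.

Now let $n_\Sigma(x)=n_u(x)$, and let $w$ be the difference of the graphs of $\Sigma$ and of the level set through $x$. If $w\not\equiv0$, then by (b) there are four short rays from $x$ on which $w$ has alternating signs. They form a cross with $c_-=c_+=u(x)$. So $w\equiv0$. Thus the set where the Gauss lifts of $\Sigma$ and of this level set meet is open as well as closed, and the two surfaces coincide.
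\end{proof}

\section{Proof of the estimate}

If $n_\Sigma=n_u$ somewhere, there is nothing to prove, by Lemma \ref{cross}. Otherwise
$$q=\frac{|A_\Sigma-A_u|}{|n_\Sigma-n_u|}$$
is a continuous function on $\Sigma$. Suppose Theorem \ref{estimate} is false. Then for every integer $N$ there are $\Sigma$, $u$ and a point at which $q\ge N^2$. We drop the index $N$ from the notation.

\smallskip
\noindent\emph{Choice of the point.} There is $x\in\Sigma$ such that
\begin{equation}\label{pick}
Q:=q(x)\ge N^2,\qquad q\le 2Q\ \text{ on the intrinsic ball } B(x,N/Q).
\end{equation}
Indeed, if the second condition fails at a point, move to a point of its ball where $q$ is more than twice as large, and repeat. The lengths of the steps are summable and $\Sigma$ is complete. Since $q$ is locally bounded, the process stops.

The shape operators are bounded, so $|n_\Sigma(x)-n_u(x)|\le C/Q\to0$. Use coordinates centred at $(x,n_u(x))$. Let $h$ be the graph of $\Sigma$, let $h_0$ be the graph of the level set through $x$, and put $w=h-h_0$. Then $w(0)=0$ and $Dw(0)\neq0$. For large $N$, (c) gives
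\begin{equation}\label{lower}
|D^2w(0)|\ge C^{-1}Q\,|Dw(0)|.
\end{equation}

Let $|y|\le N/(2Q)$. The point $(y,h(y))$ belongs to the ball in \eqref{pick}. The level set through it is a graph $h_0+v$, where $v$ has constant sign and $v(y)=w(y)$. Applying \eqref{pick} and (c) to this level set and to $\Sigma$, we get
$$|D^2(w-v)(y)|\le CQ\,|D(w-v)(y)|.$$
By (a), $|Dv(y)|+|D^2v(y)|\le C|w(y)|$. Therefore
\begin{equation}\label{upper}
|D^2w|\le CQ\,\big(|Dw|+|w|\big)\qquad\text{for } |y|\le N/(2Q).
\end{equation}

\smallskip
\noindent\emph{The limit.} Put
$$s=\frac{|Dw(0)|}{Q},\qquad \omega_N(\zeta)=\frac{w(\zeta/Q)}{s},\qquad |\zeta|\le N/2.$$
Then $\omega_N(0)=0$ and $|D\omega_N(0)|=1$. Inequalities \eqref{lower} and \eqref{upper} become
$$|D^2\omega_N(0)|\ge C^{-1},\qquad |D^2\omega_N|\le C\big(|D\omega_N|+|\omega_N|/Q\big),$$
where the last term is $|\omega_N|/Q$. By Gronwall's inequality along rays, the $\omega_N$ are uniformly bounded on compact sets. They solve the rescaled equation \eqref{linear}, whose lower order coefficients tend to zero. By the Schauder estimates, a subsequence converges in $C^2_{loc}(\R^2)$ to a solution $\omega$ of an elliptic equation $a^{ij}\omega_{ij}=0$ with constant coefficients. The limit satisfies
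$$|D^2\omega|\le C|D\omega|,\qquad D^2\omega(0)\ne0.$$

After a linear change of variables, $\omega=\re G$ for an entire function $G$ with $|G''|\le C|G'|$ and $G''(0)\ne0$. By Liouville's theorem, $G''/G'$ is a non-zero constant. Hence, in a suitable complex coordinate $\eta$ depending affinely on $\zeta$,
$$\omega=\re e^{\eta}+B$$
for some real constant $B$.

\smallskip
\noindent\emph{The cross.} Let $o=-2+\frac{3\pi}{2}i$. For $j=0,1,2,3$ let $\gamma_j$ be the segment from $o$ to $-1+j\pi i$, followed by the horizontal segment to $j\pi i$. These arcs meet only at $o$ and leave it in cyclic order. We have
\begin{equation}\label{signs}
(-1)^j\re e^\eta\ge -1/e>-1/2\quad\text{on }\gamma_j,\qquad (-1)^j\re e^{\eta}=1\quad\text{at its free end}.
\end{equation}

Consider the two level sets through the points $\big(0,s(B\pm\frac12)\big)$. Let $c_-<c_+$ be their values, and write their graphs as $h_0+v_\pm$. By (a), $|Dv_\pm|\le C(|B|+1)s$, so
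$$\frac{v_\pm(\zeta/Q)}{s}\longrightarrow B\pm\frac12$$
uniformly on compact sets.

Near $x$ the function $u$ increases along vertical segments. So at the point of $\Sigma$ over $y$, the sign of $u-c_\pm$ is the sign of $w(y)-v_\pm(y)$. Together with \eqref{signs}, this shows that for large $N$ the arcs of $\Sigma$ lying over $\gamma_0,\dots,\gamma_3$ form a cross. This contradicts Lemma \ref{cross} and proves Theorem \ref{estimate}.

\smallskip
We record the form in which the estimate will be applied.

\begin{lemma}\label{two}
Let $\Sigma,\Sigma'\in\cS$. Suppose that $\Sigma$, with its coorientation, is a level set of a height function $u$, and that $\Sigma'$ has connected sides with respect to $u$. Then for nearby points $x\in\Sigma$ and $x'\in\Sigma'$,
$$|A_\Sigma(x)-A_{\Sigma'}(x')|\le C\big(d(x,x')+|n_\Sigma(x)-n_{\Sigma'}(x')|\big),$$
where tensors are compared by parallel transport.
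\end{lemma}

\begin{proof}
Compare $A_\Sigma(x)=A_u(x)$ with $A_u(x')$, and $n_\Sigma(x)$ with $n_u(x')$, by Lemma \ref{single}. Then compare $A_u(x')$ with $A_{\Sigma'}(x')$ by Theorem \ref{estimate}.
\end{proof}

\section{Proof of regularity for hyperbolic manifolds}

By (P1) and (P3), the map $(D,x)\mapsto(x,n_{\Sigma_D}(x))$, defined for $x\in\Sigma_D$, is a proper continuous bijection onto $SX$. So it is a homeomorphism. By equivariance and compactness of $SM$, there is $\delta>0$ such that the discs $D,D'$ corresponding to any two $\delta$-close points of $SX$ intersect. Since $A$ is bounded, it is enough to check the hypothesis of Lemma \ref{two} for $\Sigma_D$ and $\Sigma_{D'}$ when $D\cap D'\neq\emptyset$.

Choose a M\"obius coordinate $z$ on $\partial X$ such that $D=\{|z|<1\}$ and $0\in D'$. Put $D_c=\{|z|<e^c\}$, $\Sigma_c=\Sigma_{D_c}$ and $K_c=K_{D_c}$.

\begin{lemma}
The planes $\Sigma_c$, $c\in\R$, are the level sets of a height function $u$. It extends to a continuous function $\bar X\to[-\infty,\infty]$, equal to $\log|z|$ on $\partial X$.
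\end{lemma}

\begin{proof}
Fix $c'$ and let $c<c'$ increase from $-\infty$. By (P1), at first $K_c$ lies in the interior of $K_{c'}$. Suppose there is a first value $c<c'$ for which $\bar\Sigma_c$ meets $\bar\Sigma_{c'}$. The boundary circles are disjoint, so the contact occurs in $X$. We still have $K_c\subset K_{c'}$, so the two outward normals agree at the point of contact. This contradicts (P3).

Thus the discs $\bar\Sigma_c$ are disjoint and the regions $K_c$ are nested. Every point of $\bar X$ other than the poles $z=0,\infty$ lies outside $K_c$ for $c\ll0$ and inside it for $c\gg0$. By continuity it lies on exactly one $\bar\Sigma_c$, and we set $u=c$ there. The sets $\{u<c\}$ and $\{u>c\}$ are the two sides of $\bar\Sigma_c$. They are open, so $u$ is continuous.
\end{proof}

\begin{lemma}
The plane $\Sigma_{D'}$ has connected sides with respect to $u$.
\end{lemma}

\begin{proof}
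We may assume that $\Sigma_{D'}$ is not a level set. We claim that $u$ then has no local extremum on $\Sigma_{D'}$. At such a point $p$ the plane $\Sigma_{D'}$ would touch some $\Sigma_c$ from one side. In the minimal case the two planes would coincide, by the maximum principle.

In the convex case the normals at $p$ cannot be equal, by (P3). They cannot be opposite either. Indeed, $0\in D'\cap D_c$, so $K_{D'}$ and $K_c$ have a common interior point in $X$. By convexity, the geodesic from $p$ to this point leaves $p$ in a direction pointing strictly into both regions. The claim follows.

Consider a component of $\bar\Sigma_{D'}\cap\{u>c\}$. The maximum of $u$ on its closure is attained in the component itself. By the claim, it is attained on $\partial D'$. But $\partial D'\cap\{u>c\}$ is the intersection of a round circle with a round disc, so it is connected. Hence there is at most one component. It remains connected when the boundary circle is removed. The set $\{u<c\}$ is treated in the same way.
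\end{proof}

Lemma \ref{two} now proves Theorem \ref{main} in the case (H).

\section{Proof of regularity for the torus}

Lift the fibration in the class $\nu$ to a height function $u_\nu:\R^3\to\R$, so that
$$u_\nu(x+m)=u_\nu(x)+\nu\cdot m,\qquad m\in\Z^3 .$$
We take $u_{-\nu}=-u_\nu$, and write $n_\nu$ for $n_{u_\nu}$.

\begin{lemma}
Every $\Sigma\in\cS$ has connected sides with respect to every $u_\nu$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a level set of $u_{\nu'}$. The case $\nu'=\pm\nu$ is trivial. Otherwise identify $\Sigma$ with $\R^2$, equivariantly with respect to the lattice $\Z^3\cap\nu'^\perp$. Then $f=u_\nu|_\Sigma$ is the sum of a periodic function and a non-zero linear function $\ell$. The function $\ell$ vanishes on some non-zero vector $m$ of this lattice. By the maximum principle, $f$ has no local extremum.

Let $U$ be a component of $\{f>c\}$, and suppose that $a=\sup_Uf$ is finite. Then $U$ lies in a strip which is compact modulo $m$. Take $x_i\in U$ with $f(x_i)\to a$. After passing to a subsequence, suitable translates $x_i+j_im$ converge to a point $p$ with $f(p)=a>c$. The component of $\{f>c\}$ containing $p$ is $U+j_im$ for large $i$. So $f\le a$ on it, and $p$ is a local maximum, a contradiction.

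Thus $f$ is unbounded on every component. Every component therefore meets a fixed half-plane $\{\ell>\mathrm{const}\}$ contained in $\{f>c\}$, and so there is only one. The same argument applies to $-f$.
\end{proof}

By Lemma \ref{two}, the shape operators of the tori define a Lipschitz function $A$ on the union of their Gauss lifts. It remains to show that this union is dense. By Lemma \ref{single}, the fields $n_\nu$ form a relatively compact set in the uniform topology, and all their limits are Lipschitz unit fields of zero divergence.

\begin{lemma}\label{limit}
For every Euclidean unit vector $e$, the fields $n_\nu$ converge uniformly as $\nu/|\nu|\to e$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z^3\cap e^\perp$. The subspace $\Lambda^\perp$ is rational and contains $e$. So we may choose primitive vectors $\nu_i\perp\Lambda$, not necessarily distinct, with $\nu_i/|\nu_i|\to e$ and $n_{\nu_i}\to n$. Let $n'$ be the limit of the fields along any other sequence $\nu_i'$ with $\nu_i'/|\nu_i'|\to e$. We must show that $n=n'$.

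For a field $Y$ of zero divergence put $[Y]=\int_MY\,d\mathrm{vol}_g\in\R^3$. The flux of $Y$ through a torus of the class $\nu$ is $\nu\cdot[Y]$. The flux of a unit field is at most the area, so $\nu_i'\cdot[n]\le\nu_i'\cdot[n_{\nu_i'}]$. In the limit we obtain
\begin{equation}\label{flux}
e\cdot[Y]\le0\qquad\text{for }Y=n-n'.
\end{equation}

Suppose that the open set $U=\{Y\ne0\}$ is not empty. The flow $\varphi_t$ of $Y$ preserves the volume and the set $U$. On $U$ we have $\langle Y,n\rangle=|Y|^2/2>0$. Every point of $U$ lies in a small ball $B$, which we lift to $\R^3$, such that for all $x,y\in B$ the path
$$t\mapsto\varphi_t(x)+(1-t)(y-x),\qquad 0\le t\le1,$$
has velocity making an acute angle with $n$. This path goes from $y$ to $\varphi_1(x)$.

Suppose that $x\in B$ returns to $B$, that is, $\varphi_j(x)=y+m$ with an integer $j\ge1$, $y\in B$ and $m\in\Z^3$. Continue the above path along the orbit of $x$. We get a path from $y$ to $y+m$ which is positively transverse to $n^\perp$, and hence to $n_{\nu_i}^\perp$ for large $i$. Therefore $\nu_i\cdot m>0$ for large $i$. This gives $e\cdot m\ge0$ and $m\notin\Lambda$, so that
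\begin{equation}\label{return}
e\cdot m>0.
\end{equation}

By Birkhoff's ergodic theorem, $\rho(x)=\lim_{j\to\infty}e\cdot\varphi_j(x)/j$ exists almost everywhere, and $\int_M\rho\,d\mathrm{vol}_g=e\cdot[Y]$. Outside $U$ we have $\rho=0$. Almost every point of $B$ returns to $B$ with positive frequency. By \eqref{return} and the ergodic theorem for the first return map, the mean of $e\cdot m$ over its returns is positive. Hence $\rho>0$ almost everywhere on $U$. This contradicts \eqref{flux}.
\end{proof}

Denote the limit in Lemma \ref{limit} by $n_e$. For each $x$, the map $e\mapsto n_e(x)$ from $S^2$ to $S_xM$ is continuous and odd. By the Borsuk--Ulam theorem it is onto. So the Gauss lifts of the tori are dense, and $A$ extends to a Lipschitz function on $SM$.

By the uniform bounds of Section 2, through every point of $SM$ there passes a limit of these Gauss lifts. It is the Gauss lift of a complete minimal surface, and it is tangent to the plane field \eqref{plane}. Integral surfaces of a Lipschitz plane field are unique, so these limits form a foliation. The proof of Theorem \ref{main} is complete.

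\begin{remark}\label{sharp}
The examples of \cite{MNS,N} have the form $g=q(t)^2dt^2+h_t$, where $h_t$ is a loop of flat metrics on $\R^2/\Z^2$ with $\det h_t=1$. Put $H=h_t^{-1}$. The least area tori which are not horizontal are given by
$$z\cdot x+c\,\tau_z(t)=\mathrm{const},$$
where $\tau_z'$ is proportional to $q\sqrt{z\cdot Hz}$. Write a leaf as a graph $t=t(x)$ with gradient $p$. Differentiating twice gives
$$t_{ij}=-p_ip_j\left(\frac{q'}{q}+\frac{p\cdot H'p}{2\,p\cdot Hp}\right).$$
Where $H'\neq0$, the right hand side is homogeneous of degree two in $p$ but is not a polynomial. Hence $A$ is not of class $C^2$.
\end{remark}

\section{The Liouville measure}

We prove Corollary \ref{cor}. In local coordinates on $SM$, the leaves are graphs of solutions of a total differential equation with Lipschitz right hand side. By Gronwall's inequality along paths in the leaves, the holonomy maps and their inverses are locally Lipschitz.

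For the second statement, let $\mu$ be the Liouville measure. For each $x$, the field $A(x,\cdot)$ is a Lipschitz symmetric tensor on the round sphere $S_xM$. Let $b(x,n)\in n^\perp$ be its divergence on that sphere. It is bounded and defined almost everywhere.

Take a Lipschitz field $v(x,n)\in n^\perp$, and let $V=(v,Av)$ be its lift tangent to the foliation. Write $\nabla^h$ and $\nabla^v$ for the horizontal and vertical derivatives, and let $e_1,e_2$ be an orthonormal basis of $n^\perp$. Since $\langle\nabla^h_nv,n\rangle=0$, we have almost everywhere
$$\dv_\mu V=\sum_i\langle\nabla^h_{e_i}v,e_i\rangle+\sum_i\langle\nabla^v_{e_i}v,Ae_i\rangle+\langle b,v\rangle .$$
As $A$ is symmetric, the two sums together are the divergence $\dv_\Sigma v$ of $v$ along the leaf. Integrating over $SM$ gives
\begin{equation}\label{parts}
\int_{SM}\dv_\Sigma v\,d\mu=-\int_{SM}\langle b,v\rangle\,d\mu .
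\end{equation}

If $\mu$ is invariant, the left hand side of \eqref{parts} vanishes for all $v$, so $b=0$ almost everywhere. Suppose also that the leaves are minimal. Then for almost every $x$ the tensor $A(x,\cdot)$ is trace-free and divergence-free. It is therefore the real part of a holomorphic quadratic differential on the sphere, and so it vanishes. By continuity $A\equiv0$.

Thus every tangent plane of $M$ is tangent to a totally geodesic surface. By Cartan's axiom of planes, $g$ has constant curvature. This proves the corollary.

\begin{thebibliography}{MNS}

\bibitem[ALS]{ALS} S. Alvarez, B. Lowe, G. Smith, \emph{Foliated Plateau problems and asymptotic counting of surface subgroups}, arXiv:2212.13604.

\bibitem[Ba]{Ba} V. Bangert, \emph{Minimal foliations and laminations}, Proc. ICM (Z\"urich, 1994), vol. 1, 453--464.

\bibitem[CGN]{CGN} A. Chambolle, M. Goldman, M. Novaga, \emph{Plane-like minimizers and differentiability of the stable norm}, J. Geom. Anal. 24 (2014), 1447--1489.

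\bibitem[FHS]{FHS} M. Freedman, J. Hass, P. Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983), 609--642.

\bibitem[G]{G} M. Gromov, \emph{Foliated Plateau problem, part I: minimal varieties}, Geom. Funct. Anal. 1 (1991), 14--79.

\bibitem[HW]{HW} P. Hartman, A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

\bibitem[H]{H} E. Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. USA 34 (1948), 47--51.

\bibitem[La]{La} F. Labourie, \emph{Un lemme de Morse pour les surfaces convexes}, Invent. Math. 141 (2000), 239--297.

\bibitem[Lo]{Lo} B. Lowe, \emph{Deformations of totally geodesic foliations and minimal surfaces in negatively curved 3-manifolds}, Geom. Funct. Anal. 31 (2021), 895--929.

\bibitem[MNS]{MNS} F. C. Marques, A. Neves, A. Sun, \emph{Rigidity and non-rigidity of the stable norm on $T^n$}, arXiv:2608.15376.

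\bibitem[Mo]{Mo} J. Moser, \emph{Minimal solutions of variational problems on a torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 229--272.

\bibitem[N]{N} H. Nguyen, \emph{Minimal foliations, codimension-one stable norms, and a question of Bangert}, arXiv:2608.18428.

\bibitem[OP]{OP} B. Albach et al., \emph{Open problems in billiards and quantitative symplectic geometry}, arXiv:2602.12896.

\bibitem[R]{R} T. Rad\'o, \emph{On the problem of Plateau}, Springer, Berlin, 1933.

\bibitem[Sc]{Sc} R. Schoen, \emph{Estimates for stable minimal surfaces in three dimensional manifolds}, Seminar on minimal submanifolds, Ann. of Math. Stud. 103 (1983), 111--126.

\bibitem[So]{So} B. Solomon, \emph{On foliations of $\R^{n+1}$ by minimal hypersurfaces}, Comment. Math. Helv. 61 (1986), 67--83.

\bibitem[Z]{Z} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

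\end{thebibliography}

\end{document}
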